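\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha}
\newcommand{\mupi}{\mu_\pi^2}
\newcommand{\rd}{\rho_D^3}
\newcommand{\Gc}{\Gamma_{\!c}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\pert}{{\rm pert}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{titlepage}
\vskip 2cm
\centerline{\LARGE\bf\boldmath Inclusive $B\to X_u\ell\nu$ decays}
\vskip 2mm
\centerline{\LARGE\bf\boldmath with a Wilsonian cutoff at $O(\as^3)$}
\vskip 1.5cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 1.5cm

\begin{abstract}
The triple differential rate of $B\to X_u\ell\nu$ with a hard cutoff on soft
radiation, which underlies the GGOU determination of $|V_{ub}|$, has been
available only through $O(\as^2\beta_0)$. We extend it to all orders in a
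gauge-invariant way. The new kernels are given explicitly through
$O(\as^3)$ in terms of the recently computed on-shell structure functions.
The extension rests on a soft radiation density that is fixed by the heavy
quark soft function, the soft-gluon effective coupling and the dipole spectrum
of the kinetic scheme. The kernels reduce to the known ones at $O(\as)$ and
$O(\as^2\beta_0)$ and are free of Sudakov double logarithms at every order. At
leading power the variance of the associated distribution function is
$\mupi(\mu)/3$ at every order. We also obtain its cutoff evolution and the
three-loop shift of the kinematic endpoint.
\end{abstract}
\end{titlepage}

\section{Introduction}

The magnitude of $V_{ub}$ fixes one side of the unitarity triangle, and its
inclusive and exclusive determinations have differed for many years. The current
averages, as quoted in \cite{BCFG}, are
$$
|V_{ub}|_{\rm incl}=(4.06\pm0.16)\times10^{-3},\qquad
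|V_{ub}|_{\rm excl}=(3.75\pm0.20)\times10^{-3}.
$$
The second value comes from $B\to\pi\ell\nu$. The first is obtained in the
framework of Gambino, Giordano, Ossola and Uraltsev (GGOU) \cite{GGOU}, which
builds on the treatment of $B\to X_s\gamma$ in \cite{BBU}.

In that framework each structure function is the convolution of a distribution
function with a perturbative kernel, from which gluons softer than
$\mu\sim1$~GeV have been removed. The cutoff softens the threshold
singularities. It also allows the moments of the distribution functions to be
written in terms of the kinetic scheme parameters \cite{kinetic} measured in
$B\to X_c\ell\nu$. The kernels were computed in \cite{GGOU} at $O(\as)$ and in
the BLM approximation, $O(\as^2\beta_0)$.

Several other ingredients have improved since then. The distribution functions
have been parameterized with neural networks \cite{NNVub}, the $O(\as/m_b^2)$
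corrections are known \cite{CGN}, and the kinetic mass is known at three loops
\cite{FSS}. The on-shell structure functions have now been obtained at
$O(\as^2)$ \cite{BCFG,CCGM} and at $O(\as^3)$ \cite{CCGM}. The kernels with a
cutoff, however, are still those of 2007 \cite{review}. Converting the quark
mass to the kinetic scheme does not produce them, because it leaves the soft
radiation in place. Nor can the original prescription be repeated at the next
order. A cut on the energy of each parton is not collinear safe, and the
massive gluon that avoids this problem at $O(\as^2\beta_0)$ does not describe
non-abelian emission.

In this paper we construct the kernels at all orders. We specify a density of
soft radiation, cut it at energy $\mu$, and subtract it from the logarithm of
the on-shell structure functions. Taking threshold factorization as input, we
show the following, order by order in $\as$.
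\begin{itemize}
\item[(a)] The kernels coincide with those of \cite{GGOU} at $O(\as)$ and
$O(\as^2\beta_0)$, including the terms suppressed by powers of $\mu/m_b$.
\item[(b)] Their convolution with the distribution functions is independent of
$\mu$ and contains the complete on-shell perturbative series.
\item[(c)] At order $\as^n$ their strongest singularity at a distance $t$ from
the endpoint is $\ln^{n-1}t/t$. Without the cutoff it is $\ln^{2n-1}t/t$.
\item[(d)] The cumulants of the distribution functions up to the third are
given by the kinetic scheme parameters, up to known power-suppressed terms and
radiative corrections to the Wilson coefficients. At leading power the
variance is $\mupi(\mu)/3$, with no radiative correction.
\end{itemize}
We give the subtraction explicitly through three loops. Together with
\cite{CCGM}, this raises the partonic accuracy of the framework from
$O(\as^2\beta_0)$ to the full $O(\as^3)$.

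The closest earlier work on higher orders is that of Ligeti, Stewart and
Tackmann \cite{LST}, continued in \cite{DNT}. They convolute a non-perturbative
function with the full partonic soft function and change scheme by a
multiplicative subtraction in Fourier space. We borrow this device. Their
subtraction affects only the lowest moments, so the Sudakov logarithms remain
and are resummed. The shape-function scheme \cite{BLNP} cuts the soft function
itself and leads to a different set of heavy quark parameters. Our use of the
logarithm is motivated by non-abelian exponentiation \cite{webs}. The
soft-gluon effective coupling is due to \cite{BEM,CdFG}, and has recently been
studied for massive emitters in \cite{massive}, whose results we do not use.
Effective charges were used to extend the massive gluon description of Sudakov
factors in \cite{GG}.

Our results are analytic. We do not extract a new value of $|V_{ub}|$, and we do
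not improve the treatment of Weak Annihilation or of the high-$q^2$ tail, where
the convolution is not used.

Section 2 collects the notation and the threshold formulas. In Section 3 we
determine the radiation density. Section 4 constructs the kernels and proves
(a) and (c), and Section 5 proves (b) and (d). Section 6 gives the three-loop
results and discusses the remaining uncertainties. The inputs and the three-loop
algebra are in two Appendices.

\section{Structure functions near threshold}

For massless leptons the rate is
\be
\frac{d^3\Gamma}{dq^2dq_0dE_\ell}=\frac{G_F^2|V_{ub}|^2}{8\pi^3}
\Big\{q^2W_1-\Big[2E_\ell^2-2q_0E_\ell+\frac{q^2}2\Big]W_2
+q^2(2E_\ell-q_0)W_3\Big\},
\ee
where $q$ is the momentum of the lepton pair. We write
$a(\ell^2)=\as(\ell)/4\pi$, use $n_f$ massless flavours throughout, and denote
by $h_n$ the coefficient of $a^n$ in a series $h$.

The kinetic scheme is defined by a single series, the dipole radiation spectrum
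$\cD=4C_Fa+\dots$ \cite{kinetic,CMU,FSS}:
\be\label{kin}
\Big\{[\bar\Lambda]_\pert,\ [\mupi]_\pert,\ [\rd]_\pert\Big\}
=\int_0^\mu d\omega\,\Big\{\frac43,\ 2\omega,\ 2\omega^2\Big\}\,
\cD\big(a(4\omega^2)\big).
\ee
One has $\mupi(\mu)=\mupi(0)+[\mupi]_\pert$, and likewise for $\rd$. The symbol
$m$ stands for the pole mass, understood as the series
\be\label{pole}
m=m_b(\mu)+[\bar\Lambda]_\pert+\frac{[\mupi]_\pert}{2m_b(\mu)},
\ee
which is to be expanded at the end of the calculation.

At fixed $q^2$ we trade $q_0$ for $t$,
\be
Q=\frac{m^2-q^2}{m},\qquad t=\frac{m^2+q^2-2mq_0}{Q},
\ee
so that $Qt$ is the squared mass of the final partons. The on-shell structure
functions are
\be
W_i^{\rm os}={\cal N}_i\,X_i(t),\qquad
X_i=\delta(t)+\sum_{n\ge1}a^nX_i^{(n)}(t),
\ee
where ${\cal N}_i$ is the tree-level normalization and $X_i=0$ for $t<0$. Beyond
the partonic boundary $q_0=\sqrt{q^2}$ we continue $X_i$ in any fixed way; our
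arguments do not depend on the choice. The convolution of \cite{GGOU} reads
\be\label{conv}
W_i={\cal N}_i\,F_i*K_i,\qquad (F*K)(t)=\int dt'\,F(t')\,K(t-t').
\ee
Here $K_i$ is the kernel, and $t'$ is proportional to the variable $-k_+$ of that
paper.

We need two simple tools. The first is the operator
\be
\partial=\frac{d}{d\ln\ell^2}=-(\beta_0a^2+\beta_1a^3+\dots)\frac{d}{da},
\qquad h\big(a(y\ell^2)\big)=y^{\partial}\,h\big(a(\ell^2)\big).
\ee
Since $\partial$ raises the order in $a$, any function analytic at the origin
defines an operator on series. This operator is invertible if the function does
not vanish at the origin.

The second tool is the logarithm with respect to convolution. A series
$Y=\delta(t)+O(a)$ has a logarithm $\ln_*Y$, whose Laplace transform is
$\ln\tilde Y(\nu)$. For $t>0$ we set $r_Y(t)=t\,(\ln_*Y)(t)$. We use $\simeq$ for
equality up to terms suppressed by a power of $t$ or of $1/\nu$. Suppose that
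$\ln_*Y$ contains no derivatives of $\delta(t)$ and that, at each order, $r_Y$ is
a polynomial in $\ln t$ up to such terms. Then, with
$\lambda=e^{-\gamma_E}/\nu$,
\begin{gather}
\frac{d\ln\tilde Y}{d\ln\lambda}=\nu\int_0^\infty dt\,e^{-\nu t}\,r_Y(t)
\simeq g\Big(\frac{d}{d\ln\lambda}\Big)\,r_Y(\lambda),\label{lap}\\
g(z)=e^{\gamma_Ez}\,\Gamma(1+z)
=\exp\Big(\frac{\zeta_2}2z^2-\frac{\zeta_3}3z^3+\dots\Big).\nonumber
\end{gather}
This follows by inserting $r_Y=t^z$ and differentiating in $z$.

The factorization theorem \cite{KS,BLNP} states that
$\tilde X_i\simeq h_i\,\tilde j(Q\lambda)\,\tilde s(\lambda)$, where $h_i$ does
not depend on $\nu$, and $\tilde j$ and $\tilde s$ are the jet and heavy quark
soft functions. We also need the soft function $\tilde w(\lambda_+\lambda_-)$ of
two light-like Wilson lines, transformed in both light-cone components of the
radiated momentum. It is the Drell-Yan threshold soft function. At the
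$\overline{\rm MS}$ scale $\mu_f$ the three functions are \cite{BN,BLS,BNX}
\begin{align}
\ln\tilde s(\lambda)&=c_S\big(a(\lambda^2)\big)+\int_{\lambda^2}^{\mu_f^2}
\frac{d\ell^2}{\ell^2}\Big[\frac{\Gc}2\ln\frac{\lambda^2}{\ell^2}-\gamma_S\Big],
\nonumber\\
\ln\tilde j(\kappa^2)&=c_J\big(a(\kappa^2)\big)-\int_{\kappa^2}^{\mu_f^2}
\frac{d\ell^2}{\ell^2}\Big[\Gc\ln\frac{\kappa^2}{\ell^2}+\gamma_J\Big],
\label{RG}
\end{align}
and $\ln\tilde w(\kappa^2)$ is the second line with $J\to W$. Here $\Gc$ is the
cusp anomalous dimension, and series under an integral are evaluated at
$a(\ell^2)$.

Differentiating \eqref{RG} and inverting \eqref{lap} gives
$r_{X_i}\simeq r_S+r_J$, with
\begin{align}
r_S(t)&=\int_{t^2}^{\mu_f^2}\frac{d\ell^2}{\ell^2}\,\Gc
+\Big[\frac{1-g(2\partial)^{-1}}{\partial}\,\Gc
+\frac{2(\gamma_S+\partial c_S)}{g(2\partial)}\Big]_{a(t^2)},\label{rS}\\
r_J(t)&=-\int_{Qt}^{\mu_f^2}\frac{d\ell^2}{\ell^2}\,\Gc+H\big(a(Qt)\big),\qquad
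H=\frac{g(\partial)^{-1}-1}{\partial}\,\Gc
+\frac{\gamma_J+\partial c_J}{g(\partial)}.\label{rJ}
\end{align}
The series $H$ is the coefficient $B_q$ of threshold resummation, known through
three loops \cite{MVV}.

By boost invariance, the density that corresponds to $\ln\tilde w$ has the form
$\cA(a(k_+k_-))\,dk_+dk_-/(k_+k_-)$. Applying \eqref{lap} in both variables gives
$g(\partial)^2\cA=\Gc+\partial\gamma_W+\partial^2c_W$, that is
\be\label{AG}
\cA=\Gc+\partial G,\qquad
G=\frac{g(\partial)^{-2}-1}{\partial}\,\Gc
+\frac{\gamma_W+\partial c_W}{g(\partial)^2}.
\ee
This is the soft-gluon effective coupling at fixed transverse mass \cite{CdFG}.

\section{Soft radiation with a Wilsonian cutoff}

Consider radiation of total momentum $k$ in the $b$ rest frame. Let $k_\pm$ be
its light-cone components, with $k_+\to0$ along the $u$ quark, and define
\be
\omega=\frac{k_++k_-}2,\qquad x=\frac{k_+}{2\omega},\qquad \xi=x(1-x).
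\ee
The squared eikonal current is $2/(\omega k_+)-1/\omega^2$. The probability of
emitting one soft gluon is therefore
\be\label{dP}
dP=\frac{dk_+}{k_+}\frac{dk_-}{k_-}\,(1-x)^2f
=\frac{d\omega}{\omega}\,dx\,\frac{1-x}{x}\,f ,
\ee
with $f=4C_Fa$.

A gluon mass $m_g$ leaves the eikonal current unchanged and only restricts the
phase space to $k_+k_->m_g^2$. The integration over $m_g$ that generates the BLM
corrections \cite{BBB} thus gives \eqref{dP} with
\be\label{BLM}
f=4C_Fa\Big(1+\frac53\beta_0a\Big),\qquad a=a(k_+k_-).
\ee
At leading power, the radiation removed in \cite{GGOU} is the part $\omega<\mu$
of this density.

Beyond this order we keep \eqref{dP} and take
\be\label{f}
f=\cA+\cB\,\xi+\cC\,\xi^2,
\ee
with the three series evaluated at $a(k_+k_-)=a(4\omega^2\xi)$. The spectrum in
$t=k_+$ of the radiation below the cutoff is
\be\label{rho}
\rho(t;\mu)=\frac{\theta(2\mu-t)}{t}\int_{t/2\mu}^1dx\,\frac{1-x}{x}\;
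f\Big(\xi;\,a\big(t^2\tfrac{1-x}{x}\big)\Big).
\ee
We impose three conditions.
\begin{itemize}
\item[(i)] The series $\cA$ is that of \eqref{AG}. Seen from radiation with
$k_+\ll k_-$, the heavy quark is a second light-like source.
\item[(ii)] Up to power corrections in $t$, the remainder $r_S-t\rho$ depends on
$t$ only through the product $\mu t$. In other words, $\rho$ accounts for all
radiation at the soft scale $t$.
\item[(iii)] For all $\mu$ we have $\int dt\,t^2\rho=[\mupi]_\pert/3$.
\end{itemize}
Eq.~\eqref{f} defines a factorization scheme. We do not claim that it is the true
angular distribution of multiple emission, and that distribution is not needed.
All quantities in (i)--(iii) are gauge invariant and infrared finite.

{\it These conditions have one and only one solution, at all orders.} To see
this, we turn (ii) and (iii) into linear equations for $\cB$ and $\cC$.

For (ii), set $y=(1-x)/x$ in \eqref{rho}, so that $\xi=y/(1+y)^2$ and
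\be
t\rho=\int_0^{Y}dy\,\frac{y^{1+\partial}}{(1+y)^2}\,
\big(\cA+\cB\xi+\cC\xi^2\big)\Big|_{a(t^2)},\qquad Y=\frac{2\mu}t-1.
\ee
In the last two terms we can send $Y\to\infty$. This gives the beta functions
\be
M_{11}(z)=\frac{\Gamma(3+z)\Gamma(1-z)}{6},\qquad
M_{12}(z)=\frac{\Gamma(4+z)\Gamma(2-z)}{120}
\ee
at $z=\partial$. In the first term we use
\be
\int_0^Ydy\,\frac{y^{1+z}}{(1+y)^2}=\frac{Y^z-(1+z)\,\sigma(z)}{z}+O(Y^{z-1}),
\qquad \sigma(z)=g(z)g(-z).
\ee
This is obtained for $-2<z<0$ by subtracting the tail from the complete
integral, and it continues analytically to a neighbourhood of $z=0$. Hence
\be\label{rhoas}
t\rho\simeq\int_{t^2}^{2\mu t}\frac{d\ell^2}{\ell^2}\,\cA
+\Big[\frac{1-(1+\partial)\sigma(\partial)}{\partial}\,\cA
+M_{11}\cB+M_{12}\,\cC\Big]_{a(t^2)} .
\ee
We subtract this from \eqref{rS} and use $\cA=\Gc+\partial G$:
\be\label{diff}
r_S-t\rho\simeq\int_{2\mu t}^{\mu_f^2}\frac{d\ell^2}{\ell^2}\,\Gc
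-G\big(a(2\mu t)\big)+\Big[U-M_{11}\cB-M_{12}\,\cC\Big]_{a(t^2)},
\ee
where
\be\label{U}
U=(1+\partial)\sigma(\partial)\,G
+\frac{(1+\partial)\sigma(\partial)-g(2\partial)^{-1}}{\partial}\,\Gc
+\frac{2(\gamma_S+\partial c_S)}{g(2\partial)} .
\ee
The bracket in \eqref{diff} is a series in $a(t^2)$ with no constant term.
Condition (ii) holds if and only if it vanishes.

For (iii), the second form of \eqref{dP} gives
\be\label{mom2}
\int dt\,t^2\rho=\int_0^\mu d\omega\,4\omega\int_0^1dx\,\xi^{1+\partial}f
\,\Big|_{a(4\omega^2)} .
\ee
Comparison with \eqref{kin} shows that (iii) is equivalent to
$\cD=6\int_0^1dx\,\xi^{1+\partial}f$. With $b(s)=\Gamma(s)^2/\Gamma(2s)$, the two
conditions become
\be\label{system}
\begin{pmatrix}M_{11}(\partial)&M_{12}(\partial)\\[1mm]
6\,b(3+\partial)&6\,b(4+\partial)\end{pmatrix}
\begin{pmatrix}\cB\\[1mm] \cC\end{pmatrix}
=\begin{pmatrix}U\\[1mm] V\end{pmatrix},\qquad V=\cD-6\,b(2+\partial)\,\cA .
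\ee
At $\partial=0$ the rows of the matrix are $(\frac13,\frac1{20})$ and
$(\frac15,\frac3{70})$, and the determinant is $3/700$. The system therefore has
a unique solution, as claimed.

The Darwin term is matched without a further condition. The third moment of
$\rho$ has an extra factor $2\omega x$ in \eqref{mom2}. The rest of the integrand
is symmetric under $x\to1-x$, so we can replace $x$ by $\frac12$ and obtain
\be\label{mom3}
\int dt\,t^3\rho=\frac23\int_0^\mu d\omega\,\omega^2\,\cD=\frac{[\rd]_\pert}3 .
\ee
This is why we chose $f$ to depend on $x$ only through $\xi$.

We now solve \eqref{system}. Inserting $G$ in \eqref{U} and expanding in
$\partial$, we find, up to $O(a^4)$,
\begin{align}
U={}&\Gc+2\gamma_Q+\partial\,\big(2c_S+c_W+\gamma_W+2\zeta_2\Gc\big)
+\partial^2\big(c_W-4\zeta_2\gamma_S-2\zeta_3\Gc\big),\label{Uexp}\\
V={}&\cD-\Big[1-\frac53\,\partial+\Big(\frac{28}9-\zeta_2\Big)\partial^2\Big]\cA,
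\label{Vexp}
\end{align}
where $\gamma_Q=\gamma_S+\gamma_W/2$ is the heavy quark anomalous dimension. The
inputs of Appendix A give $U_1=V_1=0$ and
\be
U_2=8C_FC_A(1-\zeta_3),\qquad V_2=C_FC_A\Big(12-\frac{4\pi^2}3\Big).
\ee
It follows that $\cB_1=\cC_1=0$, and that
\begin{align}
\cA_1&=4C_F,\qquad
\cA_2=C_F\Big[\frac{20}3\beta_0+C_A\Big(\frac{16}3-\frac{4\pi^2}3\Big)\Big],
\nonumber\\
\cB_2&=10U_2-\frac{35}3V_2=C_FC_A\Big(\frac{140\pi^2}9-60-80\zeta_3\Big),
\label{BC2}\\
\cC_2&=\frac{700}9V_2-\frac{140}3U_2
=C_FC_A\Big(560-\frac{2800\pi^2}{27}+\frac{1120}3\zeta_3\Big).\nonumber
\end{align}
Thus $f$ reduces to \eqref{BLM} in the BLM approximation, although this was not
imposed.

The three-loop terms are derived in Appendix B. There the colour structures
$C_Fn_f^2$ and $C_F^2n_f$ cancel in both $U_3$ and $V_3$. This is expected,
since they only dress a single gluon and cannot introduce a dependence on $\xi$.
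The cancellation involves results from independent calculations and is a strong
check of \eqref{Uexp} and \eqref{Vexp}.

For later use we expand \eqref{rho} in $a=a(\mu_r^2)$, at a fixed scale $\mu_r$.
With $u=t/2\mu<1$, $f_n=\cA_n+\cB_n\xi+\cC_n\xi^2$ and
$l=\ln[t^2(1-x)/(x\mu_r^2)]$, the coefficients are
\begin{align}
t\rho^{(1)}&=4C_F\,\varphi(u),\nonumber\\
t\rho^{(2)}&=\Big(\cA_2-4C_F\beta_0\ln\frac{t^2}{\mu_r^2}\Big)\varphi(u)
-4C_F\beta_0\,\chi(u)\nonumber\\
&\quad+\frac{\cB_2}3(1-u)^3+\frac{\cC_2}{20}(1-u)^4(1+4u),\label{rhon}\\
t\rho^{(3)}&=\int_u^1dx\,\frac{1-x}x
\Big[f_3-(\beta_1f_1+2\beta_0f_2)\,l+\beta_0^2f_1\,l^2\Big],\nonumber
\end{align}
where
\begin{align}
\varphi(u)&=u-1-\ln u,\nonumber\\
\chi(u)&={\rm Li}_2(u)-\zeta_2+\tfrac12\ln^2u-(1-u)\ln(1-u)-u\ln u .
\end{align}

\section{Perturbative kernels beyond the BLM approximation}

The density $\rho$ is the same for all $i$ and $q^2$. Since $2\mu/Q$ is not small
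in practice, we also allow a non-eikonal term $N_i(t;q^2,\mu)=O(a)$ of bounded
support in $t$. We require two properties of it. At order $a^n$, $tN_i$ is a
polynomial in $\ln t$ of degree less than $n$, up to power corrections in $t$.
For $k\ge1$, its moments $\int dt\,t^kN_i$ are $O(\mu^{k+1}/Q)$, up to
logarithms.

The simplest choice is $N_i=0$. Our default, $N_i^{\rm G}$, retains all the
information in \cite{GGOU}. It is the rate of gluons softer than $\mu$ computed
there at $O(\as)$ and $O(\as^2\beta_0)$, normalized like $X_i$, minus the terms of
$\rho$ of the same orders. (That rate is given by the functions
$-\delta R_i^{(1,2)}$ of \cite{GGOU}.) It has the second property because of
\eqref{BLM}. We verify the first below.

The remaining ingredient is the tree-level OPE. Let $p_i^{(n)}$ be the power
correction to the $n$-th moment in $t$ of $W_i/{\cal N}_i$. In the notation of
Appendix B of \cite{GGOU},
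\be
p_i^{(n)}=\Big(-\frac{2m^2}{Q}\Big)^{\!n}\,
\frac{I_i^{(n),pow}}{I_i^{(0),{\rm tree}}} .
\ee
Through dimension six these quantities are linear in $\mupi$, $\mu_G^2$, $\rd$ and
$\rho_{LS}^3$. The first two, $p_i^{(0)}$ and $p_i^{(1)}$, vanish for
$Q\to\infty$, while $p_i^{(2)}\to\mupi/3$ and $p_i^{(3)}=\rd/3$. We write
$\bar p_i^{(n)}$ for their values at $\mupi=[\mupi]_\pert$, $\rd=[\rd]_\pert$ and
$\mu_G^2=\rho_{LS}^3=0$.

We define the subtraction $\Phi_i=\exp_*L_i$ by
\be\label{L}
\tilde L_i(\nu)=\bar p_i^{(0)}-\nu\,\bar p_i^{(1)}
+\int_0^\infty dt\,(\rho+N_i)\,\big(e^{-\nu t}-1+\nu t\big),
\ee
and the kernel by
\be\label{K}
K_i=X_i*\exp_*(-L_i).
\ee
Omitting the index $i$, this means
\begin{align}
K^{(1)}&=X^{(1)}-L^{(1)},\nonumber\\
K^{(2)}&=X^{(2)}-L^{(2)}-L^{(1)}*X^{(1)}+\tfrac12L^{(1)}*L^{(1)},\label{Kn}\\
K^{(3)}&=X^{(3)}-L^{(3)}-L^{(1)}*X^{(2)}-L^{(2)}*X^{(1)}+L^{(1)}*L^{(2)}
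\nonumber\\
&\quad+\tfrac12L^{(1)}*L^{(1)}*X^{(1)}-\tfrac16L^{(1)}*L^{(1)}*L^{(1)} .\nonumber
\end{align}
Eqs.~\eqref{rhon} and \eqref{Kn} are our main result. They give the kernels
through $O(\as^3)$ in terms of the $X_i^{(n)}$ of \cite{BCFG,CCGM}. Only
convolutions over finite intervals are needed, and no new loop or phase space
integral.

Let us prove (a), for $N_i=N_i^{\rm G}$. The products in $K^{(2)}$ do not contain
$\beta_0$, so at $O(\as)$ and $O(\as^2\beta_0)$ we have $K_i=X_i-L_i$. For $t>0$
this is the real emission of \cite{GGOU}, by the definition of $N_i^{\rm G}$. At
$t=0$ both kernels contain only $\delta(t)$ and $\delta'(t)$ in addition. In
\cite{GGOU} their coefficients are fixed by the $\mu$-independence of the zeroth
and first $q_0$-moments of the OPE. These two conditions read
\be
\int dt\,L_i=\bar p_i^{(0)},\qquad \int dt\,t\,L_i=\bar p_i^{(1)},
\ee
and \eqref{L} satisfies both. The kernels are therefore equal. The comparison is
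with the exact $\delta'$ coefficients of \cite{GGOU}, before the expansion in
$\mu/m_b$ used in their numerical work.

We turn to (c). The terms of \eqref{L} linear in $\nu$ only translate the kernel:
\be\label{shift}
K_i(t)=\hat K_i(t-t_i),\qquad t_i=\int dt\,t\,(\rho+N_i)-\bar p_i^{(1)} .
\ee
The function $\hat K_i$ has support in $t\ge0$, and
$r_{\hat K_i}=r_{X_i}-t\rho-tN_i$. We add \eqref{rJ} to \eqref{diff}, whose
bracket now vanishes, and use \eqref{AG} once more. The result is
\be\label{rK}
r_{\hat K_i}(t)\simeq\int_{2\mu t}^{Qt}\frac{d\ell^2}{\ell^2}\,\cA
+\bar H\big(a(Qt)\big)-tN_i(t),\qquad \bar H=H-G .
\ee

The range of integration in \eqref{rK} has logarithmic length $\ln(Q/2\mu)$,
which does not depend on $t$. Apart from $N_i$, logarithms of $t$ therefore arise
only from the running of the coupling. At order $a^n$, \eqref{rK} has degree at
most $n-1$ in $\ln t$. By \eqref{lap}, the logarithm of the Laplace transform of
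$\hat K_i$ then has degree at most $n$ in $\ln\nu$. This bound is preserved by
exponentiation. Transforming back, the singular part of $\hat K_i^{(n)}$ consists
of $\delta(t)$ and $[\ln^kt/t]_+$ with $k\le n-1$. The substitution \eqref{pole}
rescales the distance from the endpoint by $1+O(a)$, and does not raise the
degree. This proves (c).

It remains to check that $N_i^{\rm G}$ has the first of the required properties.
At the two orders in question it is the difference between $X_i-\rho$ and the
real emission of \cite{GGOU}. The former has the required degree, by \eqref{rK}
with $N_i=0$. For the latter, the formulas in Appendix A of \cite{GGOU} give, for
all three structure functions and $z_0=2\mu/Q<1$,
\be\label{col}
t\,K_i^{(1)}\simeq4C_F\Big[\ln\frac1{z_0}-\frac34+z_0-\frac{z_0^2}4\Big].
\ee
There is no $\ln t$, and the first two terms agree with \eqref{rK}. For $z_0>1$
the real emission vanishes. With a massive gluon harder than $\mu$, the emission
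at small $t$ is collinear, and $t$ times its rate depends on $m_g$ only through
$m_g^2/Qt$. The BLM integral over $\ln m_g^2$ then adds a single power of
$\ln t$, as required.

\section{Distribution functions}

As in \cite{GGOU}, the convolution \eqref{conv} defines $F_i$. Let $F_i^0$ be the
function defined in the same way with the on-shell kernel,
$W_i={\cal N}_iF_i^0*X_i$. It makes no reference to $\mu$. From \eqref{K},
\be\label{F}
F_i=\Phi_i*F_i^0,\qquad F_i*K_i=F_i^0*X_i .
\ee
The second identity is statement (b). It holds at each order for the structure
functions themselves, and not only for their lowest moments.

Define the cumulants $\kappa_n$ by $\ln\tilde F=\sum_n\kappa_n(-\nu)^n/n!$. They
add under convolution. The tree-level OPE gives $\kappa_n(F_i^0)=p_i^{(n)}$ for
$n\le3$, evaluated with the parameters at $\mu=0$. Here we neglect terms of
dimension seven and higher, and $O(\as)$ corrections to the Wilson coefficients
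of the power-suppressed operators. The difference between $m$ and $m_b(\mu)$ in
$p_i^{(n)}$ is such a correction. The cumulants of $\Phi_i$ follow from
\eqref{L}, condition (iii) and \eqref{mom3}. Since $p_i^{(n)}$ is linear in the
parameters, we find
\be\label{cum}
\kappa_n(F_i)=p_i^{(n)}\big[\mupi(\mu),\mu_G^2,\rd(\mu),\rho_{LS}^3\big]
+\epsilon_i^{(n)},\qquad n\le3,
\ee
with $\epsilon_i^{(0)}=\epsilon_i^{(1)}=0$ and
\be
\epsilon_i^{(2)}=\int dt\,t^2N_i-\bar p_i^{(2)}+\frac{[\mupi]_\pert}3,\qquad
\epsilon_i^{(3)}=\int dt\,t^3N_i .
\ee
These two terms are known, and are suppressed by $\as\mu/Q$ relative to $\mu^2$
and $\mu^3$. Apart from them, \eqref{cum} is the set of constraints used in
\cite{GGOU,NNVub}. Existing parameterizations of the distribution functions can
therefore be combined with the new kernels. Any radiative correction to
$\kappa_n(F_i^0)$, such as those that follow from \cite{CGN}, is simply added to
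\eqref{cum}.

At leading power the result is stronger. In this limit $F_i^0$ is, up to a shift
of its argument, the universal function that multiplies the partonic soft
function. It was shown in \cite{LST}, Eqs.~(20)--(23), that this function has unit
norm, zero mean and variance $\mupi(0)/3$ to all orders in $\as$. By \eqref{F} and
(iii), the universal function $F$ in the presence of the cutoff has unit norm,
zero mean and
\be
\int dt\,t^2F(t;\mu)=\frac{\mupi(\mu)}3
\ee
to all orders. This completes the proof of (d). Eq.~\eqref{F} also converts the
function of \cite{LST}, which can be fitted to the $B\to X_s\gamma$ spectrum, to
the present scheme.

The dependence on the cutoff follows by differentiating \eqref{L}. At leading
power,
\be\label{evol}
\mu\frac{dF(t)}{d\mu}=\int_0^1dx\,\frac{1-x}{x}\,f\big(\xi;a(4\mu^2\xi)\big)
\Big[F(t-2\mu x)-F(t)+2\mu x\,F'(t)\Big].
\ee
Suppose that $f$, expanded in $a(4\mu^2)$ and truncated at some order, is
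non-negative for $\mu_1\le\mu\le\mu_2$. The solution is then
$F(\mu_2)=P*F(\mu_1)$, where $\ln\tilde P$ has the L\'evy--Khintchine form with a
positive measure. Hence $P$ is a probability distribution. Under this
assumption a positive distribution function stays positive when the cutoff is
raised. The $\overline{\rm MS}$ shape function, in contrast, develops a negative
tail \cite{BLNP}.

\section{Three-loop results and theoretical errors}

We now evaluate the formulas for QCD with $n_f=3$, and write $\ab=\as/\pi$. The
radiation density is
\be
f=C_F\ab\Big[1+\ab\,\big(2.283-0.495\,\xi-2.765\,\xi^2\big)
+\ab^2\big(-16.1+309\,\xi-1367\,\xi^2\big)\Big],
\ee
with $0\le\xi\le\frac14$ and $\ab$ at the scale $\sqrt{k_+k_-}$. The two-loop
coefficient lies between $1.99$ and $2.28$, to be compared with the BLM value
$3.75$. The three-loop coefficient lies between $-25$ and $+2$.

The singular terms of the kernels follow from \eqref{rK}, where
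$\bar H_1=-3C_F$ and
\be
\bar H_2=-\frac{15}2C_F\beta_0+C_FC_A(12\zeta_3-1)
+C_F^2\Big(2\pi^2-\frac32-24\zeta_3\Big).
\ee
With $\ell_Q=\ln(Q/2\mu)$ and $\ab$ at the scale $\sqrt{Qt}$, we have
\begin{align}
r_{\hat K_i}+tN_i\simeq C_F\ab\Big[&\ell_Q-\frac34
+\ab\,\big(1.125\,\ell_Q^2+2.283\,\ell_Q-2.586\big)\nonumber\\
&+\ab^2\big(1.688\,\ell_Q^3+7.136\,\ell_Q^2-16.06\,\ell_Q-9.96\big)\Big].
\end{align}
As \eqref{col} shows, the non-eikonal term is numerically important. At $q^2=0$,
$m=4.6$~GeV and $\mu=1$~GeV it raises the one-loop bracket from $0.08$ to $0.47$.
This is the reason for our default choice of $N_i$.

Next we consider the position of the endpoint. By \eqref{pole} and \eqref{shift},
at leading power it lies at
\be
q_0=\frac{m_b^2+q^2}{2m_b}+\Big(1-\frac{q^2}{m_b^2}\Big)\frac{s_0}2,\qquad
s_0=[\bar\Lambda]_\pert-\int dt\,t\rho ,
\ee
where $m_b=m_b(\mu)$. The symmetry $x\to1-x$ gives
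$\int dt\,t\rho=\int_0^\mu d\omega\int_0^1dx\,f$. Therefore
\be\label{s0}
s_0=\frac{\mu}{1+2\partial}\Big[\frac43\cD-b(1+\partial)\cA-b(2+\partial)\cB
-b(3+\partial)\,\cC\Big]_{a(4\mu^2)} .
\ee
With $\ab$ at the scale $2\mu$, this is
\begin{align}
s_0&=C_F\mu\,\ab\Big\{\frac13+\ab\Big[\frac{13}{36}\beta_0
+C_A\Big(\frac{41}{72}-\frac{55\pi^2}{648}+\frac{\zeta_3}{18}\Big)\Big]
+\dots\Big\}\nonumber\\
&=\frac{C_F\mu\,\ab}3\,\big(1+7.94\,\ab+53.5\,\ab^2+\dots\big).
\end{align}

The shift $s_0$ provides an independent check. It generates the term linear in
$\mu/m_b$ of the $\delta'$ coefficients $B_i^{(1,2)}$ of \cite{GGOU}. The
tree-level weights of $W_2$ and $W_3$ are $4$ and $2$. We thus predict $4/3$ and
$2/3$ at one loop, in agreement with \cite{GGOU}. At $O(\as^2\beta_0)$ we predict
$13/9=1.4444$ and $13/18=0.7222$. The numerical fits in \cite{GGOU} give $1.444$
and $0.7219$.

For $\mu=1$~GeV and $\as(2\mu)=0.30$, the three orders contribute $42$, $32$ and
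$21$~MeV to $s_0$. The BLM approximation would give $40$~MeV for the second. The
series converges slowly, but $s_0$ is not an observable. It should be kept to the
same order as the rest of the kernel, with which it combines into the
$\mu$-independent moments.

The following uncertainties remain.
\begin{enumerate}
\item The form \eqref{f} is the minimal one. If a term in $\xi^3$ of order
$C_FC_Aa^2$ is added, the same matrix in \eqref{system} determines $\cB$ and
$\cC$. Eqs.~\eqref{rK}, \eqref{F} and \eqref{cum} are unchanged, so only the
fourth and higher cumulants of $F_i$ are affected. These are not constrained by
the OPE at the order considered. The freedom in $f$ is thus part of the
uncertainty due to the functional form.
\item The Wilson coefficients of the power corrections enter \eqref{cum} at tree
level, except for the leading-power variance. Charm mass effects are not
included.
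\item The high-$q^2$ tail must still be modelled as in \cite{GGOU}.
\end{enumerate}
Measuring the effect of the new terms on $|V_{ub}|$ requires a numerical
integration with the experimental cuts, which we have not performed.

\section{Conclusions}

We have extended the hard cutoff description of $B\to X_u\ell\nu$ from the BLM
approximation to all orders in $\as$. The kernels are given explicitly through
$O(\as^3)$, in terms of the on-shell structure functions. The key step is the
linear system \eqref{system}, which fixes a gauge-invariant density of soft
radiation from quantities already known at three loops.

The properties that motivated the cutoff survive at higher orders. The kernels
have only single logarithms at threshold, and the distribution functions are
constrained by the parameters of the kinetic scheme. Since the construction
contains the kernels of \cite{GGOU} unchanged, the new orders can be added to
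existing implementations through \eqref{Kn}.

\section*{\Large Appendices}
\appendix

\section{Perturbative inputs}

We write $n_T=T_Fn_f$, so that $\beta_0=\frac{11}3C_A-\frac43n_T$ and
$\beta_1=\frac{34}3C_A^2-\frac{20}3C_An_T-4C_Fn_T$. Subscripts count powers of
$a$. The cusp \cite{MVV} and heavy quark \cite{BLS} anomalous dimensions are
\begin{align*}
\Gamma_{c,1}&=4C_F,\qquad
\Gamma_{c,2}=C_F\Big[C_A\Big(\tfrac{268}9-\tfrac{4\pi^2}3\Big)
-\tfrac{80}9n_T\Big],\\
\Gamma_{c,3}&=C_F\Big[C_A^2\Big(\tfrac{490}3-\tfrac{536\pi^2}{27}
+\tfrac{88}3\zeta_3+\tfrac{44\pi^4}{45}\Big)
+C_An_T\Big(-\tfrac{1672}{27}+\tfrac{160\pi^2}{27}-\tfrac{224}3\zeta_3\Big)\\
&\qquad+C_Fn_T\Big(64\zeta_3-\tfrac{220}3\Big)-\tfrac{64}{27}n_T^2\Big],\\
\gamma_{Q,1}&=-2C_F,\qquad
\gamma_{Q,2}=C_F\Big[C_A\Big(\tfrac{2\pi^2}3-\tfrac{98}9-4\zeta_3\Big)
+\tfrac{40}9n_T\Big],\\
\gamma_{Q,3}&=C_F\Big[C_A^2\Big(-\tfrac{343}9+\tfrac{304\pi^2}{27}
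-\tfrac{740}9\zeta_3-\tfrac{22\pi^4}{45}-\tfrac{4\pi^2}3\zeta_3+36\zeta_5\Big)\\
&\qquad+C_An_T\Big(\tfrac{356}{27}-\tfrac{80\pi^2}{27}+\tfrac{496}9\zeta_3\Big)
+C_Fn_T\Big(\tfrac{110}3-32\zeta_3\Big)+\tfrac{32}{27}n_T^2\Big].
\end{align*}
The constants of the heavy quark soft function follow from Eqs.~(5) and
(38)--(40) of \cite{BN} by taking the logarithm:
\begin{align*}
c_{S,1}&=-\tfrac{5\pi^2}6C_F,\\
c_{S,2}&=C_F\Big[C_A\Big(-\tfrac{326}{81}-\tfrac{233\pi^2}{36}
-\tfrac{283}9\zeta_3+\tfrac{107\pi^4}{180}\Big)
+n_T\Big(-\tfrac8{81}+\tfrac{7\pi^2}9+\tfrac{44}9\zeta_3\Big)\Big].
\end{align*}
For the Drell-Yan soft function \cite{BNX}, $\gamma_{W,1}=0$,
$c_{W,1}=\frac{\pi^2}3C_F$ and
\begin{align*}
\gamma_{W,2}&=C_F\Big[C_A\Big(-\tfrac{808}{27}+\tfrac{11\pi^2}9+28\zeta_3\Big)
+n_T\Big(\tfrac{224}{27}-\tfrac{4\pi^2}9\Big)\Big],\\
c_{W,2}&=C_F\Big[C_A\Big(\tfrac{2428}{81}+\tfrac{67\pi^2}{54}
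-\tfrac{22}9\zeta_3-\tfrac{\pi^4}3\Big)
+n_T\Big(-\tfrac{656}{81}-\tfrac{10\pi^2}{27}+\tfrac89\zeta_3\Big)\Big].
\end{align*}
The dipole spectrum is $\frac34\,d[\bar\Lambda]_\pert/d\mu$, with
$[\bar\Lambda]_\pert$ from \cite{CMU,FSS} and the coupling at the scale $2\mu$:
\begin{align*}
\cD_1&=4C_F,\qquad
\cD_2=C_F\Big[C_A\Big(\tfrac{596}9-\tfrac{8\pi^2}3\Big)-\tfrac{160}9n_T\Big],\\
\cD_3&=C_F\Big[C_A^2\Big(\tfrac{140870}{81}-\tfrac{3032\pi^2}{27}-456\zeta_3
+\tfrac{8\pi^4}3\Big)
+C_An_T\Big(-\tfrac{76232}{81}+\tfrac{1280\pi^2}{27}+96\zeta_3\Big)\\
&\qquad+C_Fn_T\big(64\zeta_3-100\big)
+n_T^2\Big(\tfrac{8384}{81}-\tfrac{128\pi^2}{27}\Big)\Big].
\end{align*}
The jet function enters only $\bar H$. From \cite{MVV}, $H_1=-3C_F$ and
$$
H_2=C_F^2\Big(2\pi^2-\tfrac32-24\zeta_3\Big)
+C_FC_A\Big(-\tfrac{3155}{54}+\tfrac{22\pi^2}9+40\zeta_3\Big)
+C_Fn_T\Big(\tfrac{494}{27}-\tfrac{8\pi^2}9\Big).
$$
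We also need $H_3=2288.74$ \cite{MVV} and $\gamma_{W,3}=829.72$ \cite{BNX}, both
for $n_f=3$.

\section{The three-loop coefficients}

Expanding \eqref{AG} gives $G_1=0$ and
\begin{align}
G_2&=\gamma_{W,2}+\tfrac{\pi^2}3C_F\beta_0,\nonumber\\
G_3&=\gamma_{W,3}+\tfrac{\pi^2}3C_F\beta_1
-2\beta_0\big(c_{W,2}-\zeta_2\Gamma_{c,2}\big)+\tfrac{16}3\zeta_3C_F\beta_0^2 .
\end{align}
Hence $\cA_3=\Gamma_{c,3}-2\beta_0G_2$, or
\begin{align}
\cA_3=C_F\Big[&C_A^2\Big(\tfrac{31006}{81}-\tfrac{340\pi^2}9-176\zeta_3
+\tfrac{44\pi^4}{45}\Big)
+C_An_T\Big(\tfrac{512\pi^2}{27}-\tfrac{16408}{81}\Big)\nonumber\\
&+C_Fn_T\Big(64\zeta_3-\tfrac{220}3\Big)
+n_T^2\Big(\tfrac{1600}{81}-\tfrac{64\pi^2}{27}\Big)\Big].
\end{align}

In \eqref{Uexp}, the one-loop coefficient of the series multiplied by
$\partial^2$ is $Z=C_F(\frac{5\pi^2}3-8\zeta_3)$. The series multiplied by
$\partial$ vanishes at one loop, and its two-loop coefficient is
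$$
\beta_0Z-C_FC_A\Big(8+\tfrac{20\pi^2}3+8\zeta_3-\tfrac{37\pi^4}{90}\Big).
$$
Since $\partial a^2=-2\beta_0a^3+\dots$ and $\partial^2a=2\beta_0^2a^3+\dots$, the
terms in $Z$ cancel. Adding $\Gamma_{c,3}+2\gamma_{Q,3}$, we obtain
\begin{align}
U_3=C_FC_A\Big[&C_A\Big(\tfrac{784}9+\tfrac{8\pi^2}3-\tfrac{1216}9\zeta_3
-\tfrac{8\pi^2}3\zeta_3+72\zeta_5\Big)-\tfrac{320}9(1-\zeta_3)\,n_T\nonumber\\
&+\beta_0\Big(16+\tfrac{40\pi^2}3+16\zeta_3-\tfrac{37\pi^4}{45}\Big)\Big].
\end{align}
From \eqref{Vexp},
\begin{align}
V_3&=\cD_3-\cA_3-\tfrac53\big(\beta_1\cA_1+2\beta_0\cA_2\big)
-2\beta_0^2\Big(\tfrac{28}9-\zeta_2\Big)\cA_1\nonumber\\
&=C_FC_A\Big[C_A\Big(\tfrac{5240}9-\tfrac{1088\pi^2}{27}-280\zeta_3
+\tfrac{76\pi^4}{45}\Big)
+n_T\Big(-\tfrac{1888}9+\tfrac{256\pi^2}{27}+96\zeta_3\Big)\Big].
\end{align}

The matrix in \eqref{system} is needed to first order in $\partial$:
\begin{align*}
M_{11}&=\tfrac13\big(1+\tfrac32\partial\big),&
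M_{12}&=\tfrac1{20}\big(1+\tfrac56\partial\big),\\
6b(3+\partial)&=\tfrac15\big(1-\tfrac{47}{30}\partial\big),&
6b(4+\partial)&=\tfrac3{70}\big(1-\tfrac{319}{210}\partial\big).
\end{align*}
Moving the derivative terms to the right-hand side gives
\be
\cB_3=10\,U_3'-\frac{35}3V_3',\qquad
\cC_3=\frac{700}9V_3'-\frac{140}3U_3',
\ee
where
\be
U_3'=U_3+\beta_0\Big(\cB_2+\frac{\cC_2}{12}\Big),\qquad
V_3'=V_3-2\beta_0\Big(\frac{47}{150}\cB_2+\frac{319}{4900}\,\cC_2\Big).
\ee
In \eqref{s0} one also needs
$b(1+\partial)=1-2\partial+(4-\zeta_2)\partial^2+\dots$. For $n_f=3$ the values
are
\begin{align*}
\cB_2&=-10.549,& \cC_2&=-58.986,& \cA_3&=-1370.3,\\
U_3&=3094.1,& V_3&=144.60,& G_3&=3138.8,\\
\cB_3&=2.636\times10^4,& \cC_3&=-1.1664\times10^5,& \bar H_3&=-850.1 .
\end{align*}

\end{document}
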